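\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Small prime solutions of ternary linear equations]{Small prime solutions of ternary linear equations beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
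Let $a_1,a_2,a_3$ be pairwise coprime non-zero integers of size at most $A$, and let $b$ have the parity of their sum. If the $a_j$ have mixed signs, we show that $a_1p_1+a_2p_2+a_3p_3=b$ has a solution in primes with $|a_j|p_j\ll |b|+A^{11/4+\eps}$. If they are positive, we show that it is soluble for all such $b\gg A^{11/4+\eps}$. The exponent $11/4$ improves on what had been obtained from the Generalized Riemann Hypothesis. It is also smaller than $3$, which is what square-root cancellation on the minor arcs of the circle method would give. Our only input on zeros of Dirichlet $L$-functions is the recently announced zero-free half-plane.
\end{abstract}

\maketitle

\section{Introduction}

In the course of his work on Diophantine inequalities with prime unknowns, Baker \cite{Baker} was led in 1967 to look for \emph{small} prime solutions of the equation
\begin{equation}\label{eq:main}
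a_1p_1+a_2p_2+a_3p_3=b .
\end{equation}
Here the $a_j$ are non-zero integers with no common factor, and one imposes the local conditions
\begin{equation}\label{eq:local}
b\equiv a_1+a_2+a_3 \pmod 2,\qquad (b,a_i,a_j)=1\quad (i\ne j).
\end{equation}
Fixed coefficients are covered by Vinogradov's method, and the question is one of uniformity in $A=\max|a_j|$. Liu and Tsang \cite{LT} proved that the dependence on $A$ is polynomial. In other words there is a constant $B$ with the following two properties.
\begin{itemize}
\item If the $a_j$ are not all of the same sign, then \eqref{eq:main} has a solution with $|a_j|p_j\ll|b|+A^B$.
\item If the $a_j$ are all positive, then \eqref{eq:main} is soluble whenever $b\gg A^B$.
\end{itemize}
The infimum of such $B$ is known as Baker's constant. The values $4190$, $45$, $38$ and $25$ were shown to be admissible by Choi \cite{Choi}, Liu--Wang \cite{LW}, Li \cite{Li} and Ching--Tsang \cite{CT} respectively. Assuming the Generalized Riemann Hypothesis (GRH), Choi, Liu and Tsang \cite{CLT} found solutions with $p_j\ll|b|+A^{4+\eps}$ in the case of mixed signs.

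There are two different obstacles in this problem, and both appear at $B=3$. The first comes from common factors of the coefficients. With $(a_1,a_2,a_3)=(q,-q,q+1)$, an admissible value of $B$ produces a prime of size $O(q^{B-1})$ in every reduced class modulo $q$. Thus $B<3$ would make Linnik's constant smaller than $2$, which is not known under GRH. This obstacle is absent when the $a_j$ are pairwise coprime, a case singled out by Choi and Kumchev \cite{CK}.

The second obstacle lies in the circle method, and coprimality does not remove it. Suppose that $|a_j|\asymp A$ and $p_j\asymp P$. Up to logarithms one expects $P^2/A$ solutions. Their number is the integral of a product of three exponential sums over primes. If each sum had square-root size throughout the minor arcs, then taking absolute values would give an error term $P^{3/2}$. This is smaller than the main term only for $P>A^2$, that is, for $|a_j|p_j>A^3$.

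In this paper we overcome the second obstacle. We need some notation to state the result. Let $Z\geq 2$, and suppose that $y_1,y_2,y_3\in[Z,3Z]$ satisfy $\sum_j\sgn(a_j)y_j=b$. Put
$$X_j=\frac{4y_j}{3|a_j|},\qquad I_j=(X_j/2,X_j].$$
Let $\Omega$ be the set of $(x_1,x_2)\in I_1\times I_2$ for which $(b-a_1x_1-a_2x_2)/a_3\in I_3$. The singular integral and the singular series are
$$\fJ=\frac{\operatorname{area}(\Omega)}{|a_3|},\qquad \fS=\prod_p\frac{p\,\#\{\mathbf r\in(\mathbb F_p^\times)^3: a_1r_1+a_2r_2+a_3r_3=b\}}{(p-1)^3}.$$
Both are symmetric in the three indices, and $\fJ\asymp Z^2/|a_1a_2a_3|$.

\begin{theorem}\label{th:main}
Let $\delta>0$. Let $a_1,a_2,a_3$ be pairwise coprime non-zero integers, and let $b\equiv a_1+a_2+a_3\pmod 2$. If $Z\ge A^{11/4+\delta}$ and $Z$ is large enough in terms of $\delta$, then \eqref{eq:main} has at least
$$\frac{9}{100}\,\frac{\fS\,\fJ}{\log X_1\log X_2\log X_3}\gg\frac{Z^2}{|a_1a_2a_3|(\log Z)^3}$$
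solutions in primes $p_j\in I_j$.
\end{theorem}

\begin{remark*}
The proof relies on the following theorem, from a recent preprint of OpenAI \cite{OpenAI}:
\begin{equation}\label{eq:qrh}
L(s,\chi)\neq0\quad\text{for }\operatorname{Re}s>7/8\text{ and every Dirichlet character }\chi .
\end{equation}
It is used only in Lemma \ref{lem:pointwise}, and any absolute constant less than $1$ could replace $7/8$. As far as we know, Theorem \ref{th:main} is new under GRH as well.
\end{remark*}

We do not determine the best exponent for pairwise coprime coefficients. It is at least $2$, as one sees from the Frobenius number of $(q,q+1,2q+1)$. Nor do we treat coefficients with common factors.

The main step of the proof shows that a certain majorant of the primes, placed on one of the variables, can be replaced by a simple model, whatever bounded weights are placed on the other two. We apply Linnik's dispersion method \cite{Linnik} to a bilinear piece of the majorant. What remains is an autocorrelation of one of the unknown weights, conditioned on the value of a ratio modulo $a_1$. As a function of that ratio it is both bounded and positive definite. We can therefore control it by counting triangles instead of quadrilaterals, and triangles equidistribute as soon as the short variable of the bilinear form exceeds $|a_1|^{1/2}$. The idea of taking the trace of the cube of a Gram matrix is borrowed from Guth and Maynard \cite{GM}. The outcome is that Dirichlet characters are the only obstruction, and these are excluded by \eqref{eq:qrh}. The majorant is built in the manner of Harman \cite{Harman}, and we return to the primes through the vector sieve of Br\"udern and Fouvry \cite{BF}.

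For positive coefficients we may take $y_1=y_2=y_3=Z=b/3$. For mixed signs and any $Z\geq|b|$, we may take $y_j=Z$ for the two coefficients which share a sign, and the third $y_j$ then lies in $[Z,3Z]$. This gives the following.

\begin{corollary}\label{cor}
Let $\eps>0$, let $a_1,a_2,a_3$ be pairwise coprime non-zero integers, and let $b\equiv a_1+a_2+a_3\pmod 2$.
\begin{enumerate}
\item If the $a_j$ are not all of the same sign, then \eqref{eq:main} has a solution in primes with $\max_j|a_j|p_j\ll_\eps|b|+A^{11/4+\eps}$.
\item If the $a_j$ are all positive, then \eqref{eq:main} is soluble in primes whenever $b\gg_\eps A^{11/4+\eps}$.
\end{enumerate}
\end{corollary}

In particular, for coefficients of comparable size and mixed signs, and for $b$ small, the primes can be taken to be $O(A^{7/4+\eps})$.

\subsection*{Notations}

We write $e(t)=e^{2\pi it}$, and $n\sim N$ for $N<n\le 2N$. Averages are denoted by $\E$, so that $\E_{j\le H}$ stands for $H^{-1}\sum_{j=1}^H$. The least and greatest prime factors of $n$ are $P^-(n)$ and $P^+(n)$, with $P^+(1)=1$.

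We let $\rho_z$ be the indicator function of the positive integers with no prime factor $\le z$. Its density near $y$ is
$$g_z(y)=\frac{1}{\log z}\,\omega\Big(\frac{\log y}{\log z}\Big).$$
Here $\omega$ is Buchstab's function, the continuous function with $u\omega(u)=1$ on $[1,2]$ and $(u\omega(u))'=\omega(u-1)$ for $u>2$. It is Lipschitz, takes values in $[1/2,1]$, and tends to $e^{-\gamma}$ at infinity.

Estimates involving $\eps$ hold for every $\eps>0$. Implied constants may depend on $\eps$ and on the fixed parameters $\delta,\eta,\varpi$, unless we say otherwise.

\section{Proof of Theorem \ref{th:main}}

The hypothesis on $Z$ provides a number $\eta=\eta(\delta)\in(0,1/100)$ such that
\begin{equation}\label{eq:sizes}
Z^{7/11}\le X_j\le 4Z,\qquad A\le X_j^{4/7-2\eta}\qquad(j=1,2,3).
\end{equation}
Let $\mathcal L$ be the set of integer solutions of $a_1n_1+a_2n_2+a_3n_3=b$. Put $V=Z^2/|a_1a_2a_3|$ and
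$$R(f_1,f_2,f_3)=\sum_{\mathbf n\in\mathcal L\cap(I_1\times I_2\times I_3)}f_1(n_1)f_2(n_2)f_3(n_3).$$
If $\{i,j,k\}=\{1,2,3\}$, then fixing $n_i$ confines $n_j$ to one class modulo $a_k$. Hence
\begin{equation}\label{eq:fibre}
\text{each value of $n_i$ occurs in $O(V/X_i)$ points of $\mathcal L$ with $n_j\ll X_j$.}
\end{equation}

\subsection{Two propositions on sifted integers}

The first proposition describes sifted integers in almost all short progressions. It follows from \eqref{eq:qrh} and classical large values estimates, and is proved in Section \ref{sec:char}.

\begin{proposition}\label{prop:short}
Let $0<\eta<1/100$ and $\varpi>0$. There exists $\kappa=\kappa(\eta,\varpi)>0$ with the following property. Let $z,w\in[X^\varpi,X^{1/2}]$, let $\chi$ be a character of modulus at most $X^{4/7-\eta}$, and let $m,H$ be positive integers with $H\ge X^{2/7}$ and $mH\le X$. Let $F$ be either of the functions
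$$\textup{(a)}\quad \rho_z-\frac m{\vphi(m)}g_z,\qquad\qquad\textup{(b)}\quad\Big(\rho_z-\frac{g_z}{g_w}\rho_w\Big)\chi,$$
restricted to the integers of $(X/2,X]$ coprime to $m$. Then
$$\sum_{n\in\Z}\Big|\E_{j\le H}F(n+mj)\Big|\ll X^{1-\kappa}.$$
\end{proposition}

On $(X/2,X]$ the indicator function of the primes is $\pi=\rho_{X^{1/2}}$. We use the majorant
$$\nu=\rho_{X^{3/14}}-\rho_{X^{2/7}}+\rho_{X^{3/7}}\ \geq\ \pi,\qquad\text{with density}\quad g=g_{X^{3/14}}-g_{X^{2/7}}+g_{X^{3/7}}.$$
When $\pi$, $\nu$ or $g$ appears in the $j$-th argument of $R$, we take $X=X_j$. From now on $w=Z^\varpi$, where $\varpi\in(0,1/100)$ is fixed and will be chosen small at the end.

The second proposition contains the new part of the argument. Its proof occupies Section \ref{sec:disp}.

\begin{proposition}\label{prop:main}
Assume \eqref{eq:sizes}. There exists $\kappa=\kappa(\eta,\varpi)>0$ such that, for all functions $f_1,f_2$ bounded by $1$,
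$$R\Big(f_1,f_2,\nu-\frac g{g_w}\rho_w\Big)\ll VZ^{-\kappa}.$$
\end{proposition}

\subsection{The main term}

Write $\mathcal M=\fS\fJ/(\log X_1\log X_2\log X_3)$.

\begin{lemma}\label{lem:mainterm}
We have $\fS\gg1$. Fix $u_1,u_2\in[2,14/3]$ and let $z_j=X_j^{1/u_j}$. Then, as $Z\to\infty$,
$$R(\rho_{z_1},\rho_{z_2},\rho_w)=\big(1+O(e^{-1/(20\varpi)})+o(1)\big)\,u_1\omega(u_1)\,u_2\omega(u_2)\,\frac{e^{-\gamma}\log X_3}{\log w}\,\mathcal M,$$
where the constant in the $O$-term is absolute.
\end{lemma}

\begin{proof}
We sift the variable $n_3$. Let $d\le Z^{1/20}$ be squarefree, and put $m=|a_3|d$ and $R_d=R(\rho_{z_1},\rho_{z_2},\1_{d\Z})$.

We first replace $\rho_{z_1}(n_1)$ in $R_d$ by $\frac m{\vphi(m)}g_{z_1}(n_1)\1_{(n_1,m)=1}$. Each $n_1$ occurs in $O(V(d,a_2)/(dX_1))$ solutions with $n_3\in I_3$ and $d\mid n_3$. Only $O(X_1/z_1)$ integers of $I_1$ are counted by $\rho_{z_1}$ and have a factor in common with $m$. On the integers coprime to $m$, the difference of the two functions is the function $F$ of Proposition \ref{prop:short}(a). Let $H=\lceil X_1^{2/7}\rceil$, so that $mH\ll X_1^{19/20}$ by \eqref{eq:sizes}. We average over the translations
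$$(n_1,n_3)\mapsto(n_1+a_3dj,\ n_3-a_1dj),\qquad 1\le j\le H,$$
which preserve $\mathcal L$, the value of $n_2$ and the condition $d\mid n_3$. The condition $n_3\in I_3$ is affected for $O(|a_1|H)$ multiples $n_3$ of $d$. By \eqref{eq:fibre} these contribute $O(Z^\eps Vd^{-1}mH/X_1)$. Proposition \ref{prop:short} now shows that the replacement costs $O(VZ^{-c}(d,a_2)/d)$, for some $c=c(\eta)>0$.

We treat $n_2$ in the same way, and then sum over $(n_1,n_2)\in\Omega$ in residue classes modulo $m$. This gives
$$R_d=\sigma(|a_3|d)\iint_\Omega g_{z_1}(x_1)g_{z_2}(x_2)\,dx_1dx_2+O\Big(VZ^{-c}\frac{(d,a_1a_2)}d\Big),$$
where $\sigma(m)$ is the proportion of pairs of units $(r_1,r_2)$ modulo $m$ with $a_1r_1+a_2r_2\equiv b$. The error terms sum over $d$ to $O(VZ^{\eps-c})$.

The function $\sigma$ is multiplicative, and $\sigma(p^k)=p^{1-k}\sigma(p)$ because $(a_1,a_2)=1$. The value of $\sigma(p)$ is $(p-2)/(p-1)^2$, $1/(p-1)$ or $0$, according as $p$ divides none, one or both of the numbers $a_1a_2$ and $b$. By the parity condition, $\sigma(2)=1$ for $a_3$ even and $\sigma(2)=0$ for $a_3$ odd. Thus $\sigma(|a_3|)>0$, and the sieve density $h(d)=\sigma(|a_3|d)/\sigma(|a_3|)$ is multiplicative, with
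$$h(p)=1/p\quad(p\mid a_3),\qquad h(p)=\sigma(p)\quad(p\nmid a_3).$$
In particular $h(p)\le\min(\frac12,\frac1{p-1})$. Comparing Euler factors, we find
$$\fS=|a_3|\sigma(|a_3|)\prod_p\frac{1-h(p)}{1-1/p}.$$
The factor of $\fS$ at $2$ equals $2$ and the others are at least $1-(p-1)^{-2}$, so $\fS\gg1$. The factors in the last product are $1+O(p^{-2})$, except at divisors of $a_1a_2$, where they are $1+O(p^{-1})$. So the primes $p>w$ contribute $1+o(1)$.

The fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK}, with level $Z^{1/20}=w^{1/(20\varpi)}$, gives
$$R(\rho_{z_1},\rho_{z_2},\rho_w)=\big(1+O(e^{-1/(20\varpi)})\big)\sigma(|a_3|)\prod_{p\le w}(1-h(p))\iint_\Omega g_{z_1}g_{z_2}+O(VZ^{\eps-c}).$$
We conclude by Mertens' formula, since $g_{z_j}=(u_j\omega(u_j)+o(1))/\log X_j$ on $I_j$.
\end{proof}

\subsection{The vector sieve}

On $(X/2,X]$ we have $g=(C+o(1))/\log X$, where
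$$C=\tfrac{14}3\omega(\tfrac{14}3)-\tfrac72\omega(\tfrac72)+\tfrac73\omega(\tfrac73)=\int_{5/2}^{11/3}\omega(u)\,du+1+\log\tfrac43 .$$
On $[2,3]$ we have $\omega(u)=(1+\log(u-1))/u\le0.57$. This bound propagates to all $u\geq 3$ through the identity $u\omega(u)=3\omega(3)+\int_2^{u-1}\omega$. Therefore $1<C<1.953$.

We combine Proposition \ref{prop:main} with Lemma \ref{lem:mainterm}, and use that $\omega(\log X_3/\log w)$ tends to $e^{-\gamma}$ as $\varpi\to0$. It follows that the ratios
$$R(\pi,\pi,\nu)/\mathcal M,\qquad R(\pi,\nu,\nu)/\mathcal M$$
are as close as we wish to $C$ and $C^2$ respectively, if $\varpi$ is small enough and $Z$ is large enough. By symmetry, $R(\pi,\nu,\pi)/\mathcal M$ is also close to $C$. Since $R(\pi,\nu-\pi,\nu-\pi)\geq0$, we have
$$R(\pi,\pi,\pi)\ge R(\pi,\pi,\nu)+R(\pi,\nu,\pi)-R(\pi,\nu,\nu).$$
As $2C-C^2>0.091$, Theorem \ref{th:main} follows.

\section{Character sum estimates}\label{sec:char}

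This section contains the proof of Proposition \ref{prop:short}. By a \emph{weight} we mean a function $W$ supported on $(X/2,X]$ whose supremum and total variation are $O(1)$. The restrictions of $g_z$ and $g_z/g_w$ to this interval are weights.

\subsection{Pointwise bounds}

\begin{lemma}\label{lem:pointwise}
Let $X^\varpi\le z\le X^{1/2}$, let $W$ be a weight, let $\chi$ be a character of modulus at most $X^2$, and let $|t|\le X$. Then
$$\sum_nW(n)\rho_z(n)\chi(n)n^{it}=\1_{\chi\textup{ principal}}\int W(y)g_z(y)y^{it}\,dy+O(X^{1+\eps}z^{-1/8}).$$
\end{lemma}

\begin{proof}
By \eqref{eq:qrh} and Perron's formula, for $2\le y\le X$ we have
\begin{equation}\label{eq:pnt}
\sum_{p\le y}\chi(p)p^{it}=\1_{\chi\text{ principal}}\int_2^y\frac{x^{it}}{\log x}\,dx+O(y^{7/8}X^\eps).
\end{equation}
Let $\Sigma(y,z)=\sum_{z<n\le y}\rho_z(n)\chi(n)n^{it}$. By partial summation it is enough to show that
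$$\Sigma(y,z)=\1_{\chi\text{ principal}}\int_z^yg_z(x)x^{it}\,dx+O(yz^{-1/8}X^\eps)\qquad(X^\varpi\le z\le y\le X).$$
We use induction on $\lfloor\log y/\log z\rfloor\le1/\varpi$. Sorting $n$ by its least prime factor gives
$$\Sigma(y,z)=\sum_{z<p\le y}\chi(p)p^{it}+\sum_{z<p\le\sqrt y}\chi(p)p^{it}\,\Sigma(y/p,p)+O(y/z).$$
The error terms from \eqref{eq:pnt} and from the induction hypothesis are acceptable. For principal $\chi$, the main terms add up to
$$\int_z^y\Big(\frac1{\log x}+\sum_{z<p\le\sqrt x}\frac{\chi(p)g_p(x/p)}p\Big)x^{it}\,dx .$$
By \eqref{eq:pnt} with $t=0$ and the equation defining $\omega$, the bracket is $g_z(x)+O(z^{-1/8}X^\eps)$.
\end{proof}

We also need the hybrid P\'olya--Vinogradov inequality \cite{FGM}. For any character $\chi$ modulo $r$, and any $y\geq 0$ and $t\in\R$, it states that
\begin{equation}\label{eq:pv}
\sum_{l\le y}\chi(l)l^{it}=\1_{\chi\text{ principal}}\frac{\vphi(r)}r\frac{y^{1+it}}{1+it}+O\big((r(1+|t|))^{1/2+\eps}\big).
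\end{equation}

\subsection{Combinatorial decomposition}

A function is of \emph{type I} with parameter $M$ if it has the form
$$n\mapsto W(n)\sum_{m\mid n,\ m\sim M}\alpha_m$$
with $W$ a weight. It is of \emph{type II} with parameter $N$ if it is a Dirichlet convolution $\alpha*\beta$, where $\beta$ is supported on $(N,2N]$ and $\alpha$ on $(X/(4N),X/N]$. In both cases $\alpha$ and $\beta$ are bounded by the divisor function. A \emph{combination} of such functions is an integral of them against a measure of total variation $(\log X)^{O(1)}$.

\begin{lemma}\label{lem:comb}
Let $W$ be a weight.
\begin{enumerate}
\item If $z\le X^{3/14}$, then $W\rho_z$ is a combination of type I functions with $M\le X^{2/7}$ and type II functions with $X^{2/7}\le N\le X^{3/7}$.
\item If $X^{3/14}\le z<z'\le X^{1/2}$, then $W(\rho_z-\rho_{z'})$ is a combination of type II functions with $z\le N\le z'$.
\item A type I function with parameter $M$ is a combination of type II functions with $N=M$.
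\end{enumerate}
\end{lemma}

\begin{proof}
Interpolate the values $W(n)$ linearly in the variable $\log n$. The resulting function has Fourier transform $O(\min(1,|t|^{-1},Xt^{-2}))$. Hence $W(n)=\int n^{it}\,d\mu(t)$ for all $n\geq1$, with $\mu$ of total variation $O(\log X)$. This removes the weight from any bilinear expression, and proves (3). Similarly, an inequality between two positive integers $k,k'\le X$ can be detected by integrating $e(t(k-k'))$ over $[0,1]$ against a kernel of $L^1$ norm $O(\log X)$.

For (2), the function $\rho_z-\rho_{z'}$ counts the factorizations $n=pm$ with $z<p\le z'$ and $P^-(m)\ge p$. We separate the variables in the last condition and split the range of $p$ dyadically.

For (1), write $\rho_z(n)=\sum_{d\mid n,\,P^+(d)\le z}\mu(d)$. The terms $d\le X^{2/7}$ are of type I. Otherwise list the prime factors of $d$ as $p_1>p_2>\cdots$, and let $d_1=p_1\cdots p_k$ be the first partial product exceeding $X^{2/7}$. If $k\le2$, then $d_1\le z^2\le X^{3/7}$. If $k\ge3$, then $p_k^2\le p_1p_2\le X^{2/7}$, and again $d_1\le X^{3/7}$. The cofactor $d_2=d/d_1$ is subject only to $P^+(d_2)<P^-(d_1)$. After separating the variables in this condition we take $d_1$ as the variable of $\beta$.
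\end{proof}

\subsection{Proof of Proposition \ref{prop:short}}

In case (a) we let $\chi$ be the character modulo $1$. For $\psi$ modulo $m$ write $\widehat F(\psi,t)=\sum_nF(n)\psi(n)n^{it}$. The main terms in Lemma \ref{lem:pointwise} and \eqref{eq:pv} cancel, so that
\begin{equation}\label{eq:sup}
\widehat F(\psi,t)\ll X^{1-\kappa_0}\qquad(|t|\le X)
\end{equation}
for some $\kappa_0=\kappa_0(\varpi)>0$. In case (a) we used here that $m\le X^{5/7}$.

The sum to be bounded equals $\sum_nF(n)\gamma(n)$, where $\gamma$ is an average of $H$ translates of a function of modulus $1$. Thus $|\gamma|\le1$ and $|\gamma(n+m)-\gamma(n)|\le2/H$. Put $T_0=X/(mH)\geq 1$. On the part of a class modulo $m$ lying in $(X/2,X]$, we can write $\gamma(n)=\Gamma(\log n)$, where $\Gamma$ is supported on an interval of length $O(1)$ and satisfies $\Gamma\ll1$ and $\Gamma'\ll T_0$. Fourier inversion, the Cauchy--Schwarz inequality and orthogonality of characters then give
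$$\Big|\sum_nF(n)\gamma(n)\Big|^2\ll\frac m{\vphi(m)}\sum_{\psi\bmod m}\int_\R\frac{|\widehat F(\psi,t)|^2}{1+t^2/T_0^2}\,dt .$$
The mean value theorem \cite[Theorem 9.12]{IK} bounds $\sum_\psi\int_{-U}^U|\widehat F|^2$ by $X^{1+\eps}(mU+X)$. So the range $|t|>T_1:=T_0X^{\eta/20}$ contributes $O(X^{2-\eta/20+\eps})$.

Let $\|\cdot\|_p$ be the $L^p$ norm on $\{\psi\bmod m\}\times[-T_1,T_1]$, and put $T=mT_1\le X^{5/7+\eta/20}$. We claim that
\begin{equation}\label{eq:Lp}
\|\widehat F\|_p\ll X^{1+\eps}\qquad\text{for some }p=p(\eta)\in(1,2).
\end{equation}
Together with \eqref{eq:sup} this gives $\|\widehat F\|_2^2\ll X^{2-(2-p)\kappa_0+\eps}$, and hence the proposition. By Lemma \ref{lem:comb} and Minkowski's inequality, it suffices to prove \eqref{eq:Lp} with $F$ replaced by $f\chi$, where $f$ is of type I with $M\le X^{\eta/4}$, or of type II with $X^{\eta/4}\le N\le X^{1/2}$.

In the first case, \eqref{eq:pv} bounds the transform by $X^{\eps}M(X^{4/7-\eta}T)^{1/2}$, with an additional term $X^{1+\eps}/(1+|t|)$ for at most one $\psi$. Since $MX^{2/7-\eta/2}T\le X^{1-\eta/5}$, the claim holds for $p$ close enough to $2$.

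In the second case the transform is a product $\mathcal A\mathcal B$ of Dirichlet polynomials of lengths $M=X/N$ and $N$. Consider $\mathcal R$ pairs $(\psi,t)$ at which $|\mathcal A|\asymp uM$ and $|\mathcal B|\asymp vN$, the values of $t$ attached to each $\psi$ being $1$-separated. We have $u,v\ll X^\eps$, and we may assume that $uv\ge1/X$. It is enough to show that $\mathcal R\ll X^\eps(uv)^{-p}$. The mean value theorem and Huxley's large values theorem (\cite{Huxley}; see \cite[Chapter 9]{IK}) state that
$$\mathcal R\ll X^\eps(u^{-2}+TM^{-1}u^{-2}),\qquad\mathcal R\ll X^\eps(u^{-2}+TM^{-2}u^{-6}).$$
We take the geometric mean of the second terms, and do the same for $\mathcal B$. This gives
\begin{equation}\label{eq:lv}
\mathcal R\ll X^\eps(u^{-2}+TM^{-3/2}u^{-4}),\qquad\mathcal R\ll X^\eps(v^{-2}+TN^{-3/2}v^{-4}).
\end{equation}
With $k=\lceil4/\eta\rceil$, the mean value theorem applied to $\mathcal A^k$ and $\mathcal B^k$ also gives $\mathcal R\ll X^\eps\min(u^{-2k},v^{-2k})$. So if the first term dominates in one of the bounds \eqref{eq:lv}, then $\mathcal R\ll X^\eps(uv)^{-2k/(k+1)}$. Otherwise
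$$\mathcal R\ll X^\eps TX^{-3/4}(uv)^{-2}\ll X^{\eps-1/30}(uv)^{-2}\ll X^\eps(uv)^{-2+1/30}.$$
This proves \eqref{eq:Lp}.

\section{Sifted integers in linear equations: Proof of Proposition \ref{prop:main}}\label{sec:disp}

Throughout this section we write
$$X=X_3,\qquad P=X_2,\qquad q=|a_1|,\qquad x(u)=b-a_2u,$$
so that $XP/q\asymp V$. We denote the second variable by $u$. A pair $(u,n_3)$ extends to a point of $\mathcal L$ exactly when $x(u)\equiv a_3n_3\pmod q$. We may assume that $f_1$ is supported on $I_1$, and we put
$$S(G,f)=\sum_{(n_1,u,n_3)\in\mathcal L}f_1(n_1)G(u)f(n_3).$$

Call $G$ \emph{admissible} if $|G|\le1$ and $G$ is supported on the integers $|u|\le20P$ with $(x(u),q)=1$. Let $K\le\min(w,X^\eta)$ be a positive integer, to be chosen later. Consider integers $k,H$ with
\begin{equation}\label{eq:kH}
0<|k|\le K,\qquad X^{2/7}\le H\le5X^{3/7}.
\end{equation}
By \eqref{eq:sizes} these satisfy
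\begin{equation}\label{eq:room}
|a_2k|H\ll X^{1-\eta},\qquad|a_3k|H\ll P,\qquad q\le H^2X^{-2\eta}.
\end{equation}
Let $k_1$ be the largest divisor of $k$ composed of primes dividing $q$. For a character $\chi$ modulo $qk_1$ put $G_\chi(u)=G(u)\chi(x(u))$ and
$$v_{k,H}(\chi)=\frac1P\sum_{u\in\Z}\Big|\E_{j\le H}G_\chi(u-a_3kj)\Big|^2 .$$
Let $\fv(G)$ be the maximum of $v_{k,H}(\chi)$ over all such $k$, $H$ and $\chi$. We shall show that $\fv(G)$ controls $S(G,f)$ for the functions $f$ of type I and II that make up $\nu$.

\subsection{Type I sums}

\begin{lemma}\label{lem:I}
If $G$ is admissible and $f$ is of type I with $M\le X^{2/7}$, then
$$|S(G,f)|^2\ll X^\eps V^2\big(K^{-1}+K\fv(G)\big).$$
\end{lemma}

\begin{proof}
Write $n_3=ml$, put $J=\lceil X^{3/7}/M\rceil$, and average over the translations $(u,l)\mapsto(u-a_3mj,\ l+a_2j)$ with $1\le j\le J$. They move $n_3$ by $O(X^{1-\eta})$. Since $W$ has bounded variation, \eqref{eq:fibre} shows that we may keep the weight $W(ml)$ untranslated, at a cost of $O(VX^{\eps-\eta})$. Only $m$ coprime to $q$ contribute, and for given $m$ and $u$ there are then $O(X/(Mq))$ values of $l$. Therefore
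$$S(G,f)\ll X^\eps V\Big(X^{-\eta}+\E_{m\sim M}\frac1P\sum_u\Big|\E_{j\le J}G(u-a_3mj)\Big|\Big).$$
Let $d\mu(\xi)=P^{-1}|\sum_uG(u)e(u\xi)|^2d\xi$, a measure on $\R/\Z$ of mass $O(1)$. By the Cauchy--Schwarz inequality and Parseval's identity, the square of the last average is
$$\ll\int\E_{m\sim M}\min\Big(1,\frac1{J\|a_3m\xi\|}\Big)\,d\mu(\xi).$$

Given $\xi$, Dirichlet's theorem provides $r\le JM/K$ with $\|ra_3\xi\|\le K/(JM)$, and we take the least such $r$. By \cite[Lemma 2.2]{Vaughan} the integrand is $\ll(r^{-1}+J^{-1}+r/(JM))\log X$. This is $O(K^{-1}\log X)$ if $r>K$. If $r\le K$ and $H=\lceil X^{2/7}\rceil$, then $|\E_{j\le H}e(a_3rj\xi)|\geq1/2$. So the set of $\xi$ belonging to this $r$ has measure at most $4v_{r,H}(\chi_0)$, where $\chi_0$ is the principal character. Summing over $r\le K$ completes the proof.
\end{proof}

\subsection{Type II sums}

\begin{lemma}\label{lem:II}
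If $G$ is admissible and $f=\alpha*\beta$ is of type II with $X^{2/7}\le N\le X^{3/7}$, then
$$|S(G,f)|^2\ll X^\eps V^2\big(K^{-1}+(\fv(G)+X^{-\eta/4})^{1/6}\big).$$
\end{lemma}

\subsubsection{Dispersion}

Write $n_3=mn$, where $n\sim N$ is the variable of $\beta$. Translating $m$ by multiples of $a_2$, we have
$$S(G,f)=\sum_{(n_1,u,mn)\in\mathcal L}f_1(n_1)\beta_n\E_{k\le K}\alpha_{m+a_2k}G(u-a_3kn).$$
As $|a_2|K\le X^{-\eta}X/N$, the non-zero terms have $m\asymp X/N$, and by \eqref{eq:fibre} there are $O(X^\eps V)$ of them. Let $H=\lceil4N\rceil$, and let $\lambda(n)=H^{-2}\max(H-|n|,0)$ be the distribution of $j-j'$ for $j,j'\le H$. Then $N\lambda(n)\gg1$ for $n\sim N$. We apply the Cauchy--Schwarz inequality, extend the sum to all integers $n_1$ and $n$ with this weight, and open the square. We obtain
\begin{equation}\label{eq:disp}
|S(G,f)|^2\ll X^\eps V\E_{k,k'\le K}|\mathcal D(k-k')|,
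\end{equation}
where
$$\mathcal D(k)=N\sum_m\alpha_{m+a_2k}\overline{\alpha_m}\sum_n\lambda(n)\sum_{x(u)\equiv a_3mn\ (q)}G(u-a_3kn)\overline{G(u)}.$$
Trivially $\mathcal D(0)\ll X^\eps V$.

Fix $k$ with $0<|k|\le K$, and put $h=-a_3k$. For $s\in\Z/q\Z$ define
$$\Phi(s)=\frac qP\sum_n\lambda(n)\sum_{s\,x(u)\equiv n\ (q)}G(u+hn)\overline{G(u)},\qquad\mathcal E=\E_{s\bmod q}|\Phi(s)|^2 .$$
Only $m$ coprime to $q$ contribute to $\mathcal D(k)$, and for them the sum over $n$ and $u$ is $Pq^{-1}\Phi((a_3m)^{-1})$. Since $X/N\geq q$, it follows that
\begin{equation}\label{eq:DE}
\mathcal D(k)\ll X^\eps V\mathcal E^{1/2}.
\end{equation}

We record the size of $\Phi$. Write $\Phi=\Phi_0+\Phi_1$, where $\Phi_0$ is the term $n=0$. As $x(u)$ is a unit, $\Phi_0$ vanishes except at $s=0$, and $0\le\Phi_0(0)\ll q/H$. Now let $d=(s,q)$. In $\Phi_1(s)$ the integer $n$ is a non-zero multiple of $d$, and these have total weight at most $2/d$. For each of them $u$ lies in one class modulo $q/d$. Hence
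\begin{equation}\label{eq:bounded}
\Phi_1(s)\ll1\qquad\text{for all }s.
\end{equation}

\subsubsection{Positivity}

Let $\ell=a_2a_3k$ and $q^*=qk_1$. Then $x(u+hn)=x(u)+\ell n$. Since $\ell/k_1$ is coprime to $q$, the map $s\mapsto1+\ell s$ is a bijection from $\Z/q\Z$ to the set of classes modulo $q^*$ which are $1$ modulo $k_1$. In every non-zero term of $\Phi(s)$, both $x(u)$ and $x(u+hn)$ are units modulo $q^*$, and
$$x(u+hn)\equiv(1+\ell s)\,x(u)\pmod{q^*}.$$
So $\Phi(s)=0$ unless $1+\ell s$ is a unit. Moreover, for every character $\chi$ modulo $q^*$,
\begin{equation}\label{eq:fourier}
\E_{s\bmod q}\Phi(s)\chi(1+\ell s)=\frac1P\sum_{u,n}\lambda(n)G_\chi(u+hn)\overline{G_\chi(u)}=v_{k,H}(\chi)\ \geq0 .
\end{equation}

For $u\in\Z$ put $x_j=x(u)+\ell j$. Let $\mathsf M_u$ be the matrix, indexed by the $1\le j\le H$ with $(x_j,q)=1$, whose entries are
$$\mathsf M_u(j,j')=\frac1H\overline{\Phi\big((j-j')x_{j'}^{-1}\big)}=\frac q{H\vphi(q^*)}\sum_{\chi\bmod q^*}v_{k,H}(\chi)\,\chi(x_j)\overline{\chi(x_{j'})}.$$
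The second expression comes from inverting \eqref{eq:fourier}, and shows that $\mathsf M_u$ is positive semi-definite. The first shows that it depends only on $u$ modulo $q$. Inserting the definition of $\Phi$ in one of the two factors of $|\Phi(s)|^2$, we get
$$\mathcal E=\frac1{PH}\sum_u\sum_{j,j'}\mathsf M_u(j,j')\,G(u+hj)\overline{G(u+hj')}.$$
By \eqref{eq:room} only $u\ll P$ contribute. As $P\geq q$, we deduce that $\mathcal E\ll\E_{u\bmod q}\|\mathsf M_u\|$, where $\|\cdot\|$ is the operator norm.

Let $\mathsf M'_u$ be defined in the same way with $\Phi_1$ in place of $\Phi$. The difference $\mathsf M_u-\mathsf M_u'$ has entries $H^{-1}\Phi_0(0)\1_{j\equiv j'\,(q)}$. It is Hermitian, of norm $\ll q/H^2+1/H\ll X^{-\eta}$. So the negative eigenvalues of $\mathsf M'_u$ are $O(X^{-\eta})$. By \eqref{eq:bounded}, the squares of all the eigenvalues of $\mathsf M'_u$ sum to $O(1)$. The negative eigenvalues therefore contribute $O(X^{-\eta})$ to $\tr(\mathsf M_u'^{\,3})$, and $\|\mathsf M_u\|^3\le\tr(\mathsf M_u'^{\,3})+O(X^{-\eta})$. By H\"older's inequality,
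\begin{equation}\label{eq:trace}
\mathcal E^3\ll\Big|\E_{u\bmod q}\tr(\mathsf M_u'^{\,3})\Big|+X^{-\eta}.
\end{equation}

\subsubsection{Equidistribution}

The next lemma is where the lower bound for $N$ is needed.

\begin{lemma}\label{lem:equi}
Let $\mathcal J$ be a set of $H$ consecutive integers, where $q\le H^2X^{-2\eta}$ and $H\le X$. For every function $\Psi$ on $(\Z/q\Z)^2$ bounded by $1$,
$$\E_{n,n'\in\mathcal J}\ \E_{y\in(\Z/q\Z)^\times}\Psi(yn,yn')=\E_{s,s'\bmod q}\Psi(s,s')+O(X^{-\eta/4}).$$
\end{lemma}

\begin{proof}
At a cost of $O(X^{-\eta/4})$ we may replace the uniform measure on $\mathcal J$ by a probability measure which is smooth at scale $HX^{-\eta/4}$. Its Fourier coefficient at $\xi/q$, for $|\xi|\le q/2$, is $O(X^{-100})$ unless $|\xi|\le\Xi:=qX^{\eta/2}/H$. Note that $\Xi^2\le qX^{-\eta}$.

Let $\theta$ be the density of the resulting law of $(yn,yn')$ with respect to the uniform measure. By Parseval's identity,
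$$\E_{s,s'}|\theta(s,s')-1|^2\le\sum_{\boldsymbol\xi,\boldsymbol\xi'}\ \E_y\1_{y\boldsymbol\xi\equiv\boldsymbol\xi'\ (q)}+O(X^{-1}),$$
where $\boldsymbol\xi,\boldsymbol\xi'$ run over the non-zero integer vectors in $[-\Xi,\Xi]^2$. The congruence forces $q$ to divide $\det(\boldsymbol\xi,\boldsymbol\xi')$. This determinant is at most $2\Xi^2<q$ in size, so it vanishes. Thus $\boldsymbol\xi=t\boldsymbol\xi_0$ and $\boldsymbol\xi'=t'\boldsymbol\xi_0$ with $\boldsymbol\xi_0$ primitive and $t,t'$ non-zero integers. The congruence also determines $y$ modulo $q/(t,q)$, an event of probability $\ll q^{\eps-1}(t,q)$. So the sum is
$$\ll q^{\eps-1}\sum_{0<|\boldsymbol\xi_0|\ll\Xi}\frac{\Xi^2}{|\boldsymbol\xi_0|^2}\ll X^{\eps-\eta},$$
and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Conclusion}

Define $\phi$ on $(\Z/q^*\Z)^\times$ by $\phi(1+\ell s)=\overline{\Phi_1(s)}$, and by $\phi(r)=0$ if $r\not\equiv1\pmod{k_1}$. Then $\mathsf M'_u(j,j')=H^{-1}\phi(x_j/x_{j'})$. For $r=1+\ell s$ and $r'=1+\ell s'$ put
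$$\Psi(s,s')=\phi(1/r)\,\phi(r/r')\,\phi(r'),$$
which we take to be $0$ unless $r$ and $r'$ are units. By \eqref{eq:bounded}, $\Psi\ll1$. As $u$ runs over the classes modulo $q$, so does $x_{j_1}$ for any fixed $j_1$. Writing $y=x_{j_1}^{-1}$, we find
$$\E_{u\bmod q}\tr(\mathsf M_u'^{\,3})=\frac{\vphi(q)}q\E_{j_1,j_2,j_3\le H}\ \E_{y\in(\Z/q\Z)^\times}\Psi\big(y(j_2-j_1),\,y(j_3-j_1)\big).$$
By Lemma \ref{lem:equi}, applied for each $j_1$, the average on the right is $\E_{s,s'}\Psi(s,s')+O(X^{-\eta/4})$.

Let $\widehat\phi(\chi)=\sum_r\phi(r)\overline{\chi(r)}$. By \eqref{eq:fourier} we have $\widehat\phi(\chi)=qv_{k,H}(\chi)-\Phi_0(0)\ll q(\fv(G)+1/H)$. By Parseval's identity and \eqref{eq:bounded} we have $\sum_\chi|\widehat\phi(\chi)|^2\ll q\vphi(q^*)$. Hence
$$\E_{s,s'\bmod q}\Psi(s,s')=\frac1{q^2\vphi(q^*)}\sum_{\chi\bmod q^*}\widehat\phi(\chi)^3\ll\fv(G)+\frac1H .$$
So \eqref{eq:trace} gives $\mathcal E^3\ll\fv(G)+X^{-\eta/4}$. Together with \eqref{eq:disp} and \eqref{eq:DE}, this proves Lemma \ref{lem:II}.

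\subsection{Proof of Proposition \ref{prop:main}}

Let $f$ be the restriction of $\nu-(g/g_w)\rho_w$ to $I_3$. By Lemma \ref{lem:comb}(1) and (2), it is a combination of functions to which Lemmas \ref{lem:I} and \ref{lem:II} apply. So for every admissible $G$,
\begin{equation}\label{eq:control}
|S(G,f)|^2\ll X^\eps V^2\big(K^{-1}+K\fv(G)+(\fv(G)+X^{-\eta/4})^{1/6}\big).
\end{equation}
There is no reason for $\fv(f_2)$ to be small.  Following Peluse and Prendiville \cite{PP}, we therefore replace $f_2$ by a dual function, which inherits cancellation from $f$.

Let $f^*(n)=f(n)\1_{(n,a_1a_2)=1}$. The function $f$ is bounded and supported on integers with no prime factor $\le w$, and $a_1a_2$ has $O(1)$ prime factors exceeding $w$. By \eqref{eq:fibre}, replacing $f$ by $f^*$ changes $S(G,f)$ by $O(V/w)$ for any $G$ bounded by $1$. Define $G$ by
$$\overline{G(u)}=\frac1Y\sum_{\substack{n_1,n_3\\(n_1,u,n_3)\in\mathcal L}}f_1(n_1)f^*(n_3),$$
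where $Y$ is a large constant multiple of $V/P$. This function is admissible, by \eqref{eq:fibre} and because $x(u)=a_1n_1+a_3n_3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dual}
|R(f_1,f_2,f^*)|^2\le PY^2\sum_u|G(u)|^2=PY\,S(G,f^*)\ll V|S(G,f)|+V^2/w .
\end{equation}

It remains to bound $\fv(G)$. Let $k,H$ satisfy \eqref{eq:kH}, and let $\chi$ be a character modulo $qk_1\le X^{4/7-\eta}$. For $n$ coprime to $q$ we have
$$\chi(a_1n_1+a_3n)=\chi(n)\,\chi(a_3+a_1n_1n^{-1}).$$
The last factor depends only on $n_1$ and on $n$ modulo $k_1$. It is therefore unchanged by the translations $(u,n_3)\mapsto(u-a_3kj,\ n_3+a_2kj)$. Using $|G|\le 1$ and then \eqref{eq:fibre}, we obtain
\begin{align*}
v_{k,H}(\chi)&\le\frac1{PY}\sum_{(n_1,u,n_3)\in\mathcal L}|f_1(n_1)|\,\Big|\E_{j\le H}(f^*\overline\chi)(n_3+a_2kj)\Big|\\
&\ll\frac1X\sum_{n\in\Z}\Big|\E_{j\le H}(f^*\overline\chi)(n+a_2kj)\Big| .
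\end{align*}
Since $|k|\le w$, the function $f^*\overline\chi$ is the restriction of $f\overline\chi$ to the integers coprime to $m=|a_2k|$. It is a signed sum of three functions as in Proposition \ref{prop:short}(b), with $\varpi/2$ in place of $\varpi$. Also $mH\le X$ by \eqref{eq:room}. Hence $\fv(G)\ll X^{-\kappa_1}$, for some $\kappa_1=\kappa_1(\eta,\varpi)>0$ which does not depend on $K$.

We now choose $K=\lfloor\min(w,X^\eta,X^{\kappa_1/2})\rfloor$. Then \eqref{eq:control} saves a fixed power of $X$, and Proposition \ref{prop:main} follows from \eqref{eq:dual}.

\end{document}
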